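# Computational 0–1 transitions in sparse spiked matrix estimation, in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the sparse spiked Wigner and Wishart models in the regime where the spike can be recovered but no efficient algorithm is known. For centred priors, and up to the spectral threshold, we prove that the exact values of any $n^c$ polynomials of degree $n^c$ in the data are asymptotically independent of the sparse vector. Their joint law is close in total variation to its law under a gaussian prior. Hence no function of these values, however costly, detects the spike with vanishing error. This answers, for these models, a question of Hsieh, Kane, Kothari, Li, Mohanty and Tiegel. For the Wigner model with any bounded prior, we also prove that no estimator in the span of $n^c$ polynomial maps of degree $n^c$ beats approximate message passing, even if an oracle chooses its coefficients. The results are unconditional, cover sub-linear sparsity, and identify the exact threshold constants.

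## 1 Introduction

A sparse rank-one matrix hidden in gaussian noise is a standard example of a gap between what can be inferred and what can apparently be computed. In the *sparse spiked Wigner model* one observes $W=\sqrt{\lambda/n}\,XX^\top+Z$, where $X\in\mathbb R^n$ has about $\rho n$ non-zero components. In the *sparse spiked Wishart model* one observes $W=\sqrt{\lambda/n}\,UV^\top+Z$, with $U$ gaussian and $V$ sparse. Both $\rho$ and $\lambda$ may depend on $n$. This paper is about the computational limits of these models.

### 1.1 Background

For binary Wigner signals with $\rho\to0$, the normalized minimum mean-square error falls from one to zero at $\lambda=4|\ln\rho|/\rho$. Barbier and Macris [1] located this 0–1 transition through a formula for the mutual information; see also [2, 3]. They asked for the corresponding algorithmic thresholds.

Known algorithms need a much stronger signal. The top eigenvector becomes informative at $\lambda\rho^2=1$ [4]. For Bernoulli signals, approximate message passing (AMP) succeeds above $\lambda\rho^2=1/e$ [2, 5]. AMP is conjectured to be optimal among efficient algorithms [6].

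The main rigorous evidence comes from the low-degree method [7, 8, 9], which compares the means and variances of polynomials of the data. Such bounds do not show that an algorithm using these polynomials fails. The variance of a polynomial can come entirely from rare events, while its typical value carries the signal. Hsieh et al. [10] therefore asked whether low-degree bounds force the *joint law* of a list of low-degree polynomials to be uninformative in total variation.

### 1.2 Our contributions

Theorems 1 and 3 answer this question for both spiked models, up to the exact spectral threshold. The list may contain $n^c$ arbitrary polynomials of degree $n^c$. Their values are given with infinite precision, and no noise is added to the data. The tests ruled out include polynomial thresholds, algebraic decision trees with $n^c$ nodes, and any classifier applied to $n^c$ counts of subgraphs with up to $n^c$ edges. Theorem 4 gives a version for every additive gaussian model with polynomially small low-degree advantage.

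Theorem 2 concerns estimation. It proves the optimality of AMP in probability, with no moment condition, for a class containing normalized polynomials, rational maps and Krylov methods.

The proof of Theorem 1 interpolates between the sparse prior and a gaussian one. The gradient of any function of $r$ polynomials lies in the span of their $r$ gradients. An integration by parts within this span removes the unknown function and leaves a remainder that is rational in the data. We control this remainder by low-degree moments.

The exponent $c$ is small, and the polynomials must be chosen before seeing the data. We do not prove hardness for all polynomial-time algorithms. We also do not settle the question of [10] for planted laws that are not additive.

### 1.3 Related work

The closest work is [10]. For general planted laws with added noise and vanishing low-degree advantage, it treats one constant-size subgraph count of a matrix, and symmetric polynomials of a vector up to degree $O(\ln n/\ln\ln n)$. Chen and Li [11] treat eigenvalue tests. Lower bounds for polynomial thresholds are known in other models [12, 13]. Nagda and Wein [14] note that these do not apply to additive gaussian models. They derive the optimality of spectral tests from a hardness conjecture.

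For estimation, Sohn and Wein [15] proved the thresholds $1$ and $1/e$ for the mean-square error of polynomials. For fixed priors, optimality of AMP in that sense was proved at constant degree in [16], at degree $o(n^{1/60})$ in [17], and at degree $o(n)$ under a stability condition in [18]. The last range of degrees is larger than ours, but these results do not bound the accuracy of a normalized polynomial $f(W)/|f(W)|$.

We borrow several ideas. Lemma 4 is a vector form of an inequality of Kane [19], and cut-offs built from ratios of derivatives appear in [12, 20]. Integration by parts is a classical route to total variation bounds [21]. Certifying an approximation error by a low-degree function goes back to Braverman [22]. Lemma 5 is a dual form of heat smoothing [23]. Appendix C adapts the gaussian conditioning technique of [24, 25].

## 2 Sparse spiked matrix models: setting and main results

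A *sketch of order $D$* is a list $F=(F_1,\dots,F_r)$ of $r\le D$ real polynomials of degree at most $D$ in the data. A *frame of order $D$* is a list of at most $D$ vector-valued polynomial maps of degree at most $D$. We write $\Pi(W)$ for the orthogonal projection onto the span of a frame evaluated at $W$. The coefficients of all these polynomials are arbitrary deterministic numbers.

The sparse prior is $\rho\,p_X+(1-\rho)\delta_0$ with $\rho\in(0,1]$. The law $p_X$ is fixed, has bounded support, and has second moment one. We set $\mu=\sqrt{\lambda/n}$ and fix $\delta\in(0,1)$.

### 2.1 Sparse spiked Wigner matrix model

Let $X$ have i.i.d. components from the sparse prior, and let
$$W=\mu XX^\top+Z .$$
Here $Z$ is a GOE matrix, with variance $1$ off the diagonal and $2$ on it. Our lower bounds also hold if the diagonal is hidden, as in [1]. The comparison model is $W^{\rm g}=\mu GG^\top+Z$ with $G\sim\mathcal N(0,\rho I_n)$.

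**Theorem 1 (Wigner model: sketches).** *Let $p_X$ be centred and assume*
$$\lambda\rho^2\le1-\delta,\qquad \lambda\le n^{1-\delta}.\tag{1}$$
*There is $c=c(\delta)>0$ such that, for large $n$, every sketch $F$ of order at most $n^c$ satisfies*
$$\mathbb E\,d_{\rm TV}\big({\rm Law}(F(W)\mid X),\ {\rm Law}(F(W^{\rm g}))\big)\le n^{-c}.\tag{2}$$
*Moreover, for every Borel set $A$,*
$$\mathbb P(F(W)\in A)\le\delta^{-1/2}\,\mathbb P(F(Z)\in A)^{1/2}+2n^{-c}.\tag{3}$$

By (3), a test based on $F$ with vanishing false-alarm probability has vanishing power. By (2), its whole error trade-off is asymptotically no better than that of the gaussian-prior model, where the optimal test uses only the eigenvalues.

Both conditions in (1) are needed when $n\rho\to\infty$. If $\lambda\rho^2\ge1+\delta$, an eigenvalue leaves the bulk [4], and ${\rm tr}\,W^{2j}$ with $j=O(\ln n)$ detects the spike. If $\lambda\ge Cn\ln n$, then $\sum_{a<b}W_{ab}^{2j}$ does. Thus for $\rho=n^{-\beta}$ with $\beta<1/2$, the best power at vanishing false-alarm probability jumps from $0$ to $1$ at $\lambda\rho^2=1$.

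For estimation we allow any $p_X$. With $\zeta\sim\mathcal N(0,1)$ and $a,a'$ independent with law $p_X$, define
$$\psi_n(\gamma)=\mathbb E\big[\mathbb E[X_1\mid\gamma X_1+\sqrt\gamma\,\zeta]^2\big],\qquad w_c=\sup_{\gamma>0}\frac{\gamma}{\mathbb E[aa'e^{\gamma aa'}]}.$$
Then $w_c=1/e$ for the Bernoulli prior, and $w_c=1$ for every centred prior. When $\rho$ and $\lambda$ are fixed, put
$$q_{\rm AMP}=\inf\{q>0:\psi_n(\lambda q)<q\}.$$
When the fixed point of state evolution is non-degenerate, this is the overlap reached by Bayes AMP.

**Theorem 2 (Wigner model: estimation).** *There is $c=c(\delta)>0$ such that the following holds for every sequence of $\mathbb R^n$-valued frames of order at most $n^c$.*

*(a) If $\rho$ and $\lambda$ are fixed, then $|\Pi(W)X|^2/n\le q_{\rm AMP}+o_{\mathbb P}(1)$.*

*(b) If $n^{\delta-1}\le\rho\to0$, $\lambda\le n^{1-\delta}$ and $\lambda\rho^2\to w<w_c$, then $|\Pi(W)X|^2/(\rho n)\to0$ in probability.*

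Every vector in the span of the frame has squared error at least $|X|^2-|\Pi(W)X|^2$, however its coefficients are chosen.

The constants cannot be improved. For fixed priors with non-zero mean, polynomials approach the error of AMP [16]. For centred priors, power iteration has positive overlap when $w>1$ [4]. For Bernoulli signals with $\rho=n^{-\beta}$, $0<\beta<1/2$, polynomials of degree $O(\ln n)$ have vanishing relative error when $w>1/e$ [15]. In this last case the best normalized overlap has a 0–1 transition at $\lambda=1/(e\rho^2)$.

### 2.2 Sparse spiked Wishart model

Let $U\sim\mathcal N(0,I_n)$. Let $V\in\mathbb R^m$ have i.i.d. components from the sparse prior, with $\alpha_n=m/n\to\alpha>0$. The data is $W=\mu UV^\top+Z$, where $Z$ has i.i.d. standard gaussian entries. Define $W^{\rm g}$ by replacing $V$ with $G\sim\mathcal N(0,\rho I_m)$.

**Theorem 3 (Wishart model).** *Let $p_X$ be centred, $\alpha_n\lambda^2\rho^2\le1-\delta$ and $\lambda^2\le n^{1-\delta}$. Then the conclusions of Theorem 1 hold with $V$ in place of $X$. If also $\rho\ge n^{\delta-1}$, then $|\Pi(W)V|^2/(\rho m)\to0$ in probability for all $\mathbb R^m$-valued frames of order at most $n^c$.*

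The threshold $\lambda=1/(\rho\sqrt\alpha)$ is again the spectral one [4]. The statistical threshold found in [1] is $\sqrt{4|\ln\rho|/(\alpha\rho)}$.

## 3 Analysis by interpolation: the Wigner case

This section proves Theorem 1. It uses two tools whose proofs are deferred to Appendices D and E.

The data lives in a Euclidean space $E$ in which $Z$ is standard gaussian. For symmetric data matrices this means $\langle A,B\rangle=\frac12{\rm tr}\,AB$. All other matrices and tensors carry the Hilbert–Schmidt norm $|\cdot|$. We write $\|\cdot\|_q$ for the gaussian $L^q$ norm and $\exp_k(x)=\sum_{j\le k}x^j/j!$. A prime on a random variable denotes an independent copy. Constants $C$ do not depend on $n$, and are absolute when they occur in an exponent of a degree bound.

### 3.1 The interpolating model

In this section $m=n$ and $\nu=\mu$. These symbols take other values in Appendix B. The estimates of this subsection use only
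$$\nu^2m\rho^2\le1-\delta,\qquad\nu^2\le n^{-\delta}.\tag{4}$$
For $\theta\in[0,\pi/2]$ let
$$x=X\cos\theta+G\sin\theta,\qquad\dot x=-X\sin\theta+G\cos\theta,\qquad S_\theta=\mu xx^\top .$$
The boundary values of $S_\theta+Z$ are $W$ and $W^{\rm g}$. The pairs $(x_i,\dot x_i)$ are i.i.d. and centred, and
$$\mathbb Ex_1^2=\mathbb E\dot x_1^2=\rho,\qquad\mathbb Ex_1\dot x_1=0,\qquad\mathbb E(|x_1|+|\dot x_1|)^l\le\rho\,C^l\sqrt{l!}\quad(l\ge2).\tag{5}$$

**Lemma 1 (Overlap moments).** *Let $O=\sum_i\zeta_i$ be a sum of independent centred variables with $\sum_i\mathbb E|\zeta_i|^l\le\frac12v\,l!\,b^{l-2}$ for all $l\ge2$. For each $\eta>0$ there is $c_0(b,\eta)>0$ such that*
$$\mathbb EO^{2j}\le2\,j!\,\big(2(1+\eta)v\big)^j\qquad\text{for }j\le c_0v .$$

*Proof.* Bernstein's bound gives $\mathbb Ee^{\pm tO}\le\exp\{t^2v/(2-2bt)\}$ for $0<t<1/b$. Insert it in $O^{2j}\le(2j/(et))^{2j}(e^{tO}+e^{-tO})$ with $t=\sqrt{2j/v}$. This gives $2(2jv/e)^j\exp\{jbt/(1-bt)\}$. Conclude with $(j/e)^j\le j!$. ∎

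Let $Q=\nu\langle x,x'\rangle$. Let $Q_1$ and $Q_2$ be the same sum without its first one or two terms. Apply Lemma 1 with $v=m\rho^2+n^{\delta/2}$ and $\eta=\delta/8$, and put $\bar w=(1+\eta)\nu^2v$. For large $n$,
$$\mathbb EQ^{2j}\le2\,j!\,(2\bar w)^j\quad(j\le n^{\delta/4}),\qquad(1+\eta)\bar w\le1-\delta/2 .\tag{6}$$
The same bound holds for $Q_1$ and $Q_2$.

**Lemma 2 (Decoupling).** *Let $\Omega=\dot x\dot x^\top-\rho I$. Let $f$ be an even polynomial with non-negative coefficients and degree at most $K$, where $1\le K\le n^{\delta/4}$. If $f(1)$, $\mathbb Ef(Q_1)$ and $\mathbb Ef(Q_2)$ are bounded by a constant, then*
$$\nu^2\,\big|\mathbb E[f(Q)\langle\Omega,\Omega'\rangle]\big|\le C\nu K^4 .$$

*Proof.* Separate the off-diagonal and diagonal entries of $\Omega$. Expand $f$ around $Q_2$ in the first case and around $Q_1$ in the second. This gives
$$\mathbb E[f(Q)\langle\Omega,\Omega'\rangle]=m(m-1)\sum_{a,b}\nu^{a+b}s_as_b\,\mathbb Ef^{(a+b)}(Q_2)+m\sum_a\nu^at_a\,\mathbb Ef^{(a)}(Q_1),$$
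where $s_a=(\mathbb E\dot x_1x_1^a)^2/a!$ and $t_a=(\mathbb E(\dot x_1^2-\rho)x_1^a)^2/a!$.

By (5), $s_0=s_1=t_0=0$ and $s_a,t_a\le\rho^2C^a$. Comparing monomials gives $|f^{(l)}(q)|\le K^l(f(q)+f(1))$. Since $\nu K\to0$, the sums are dominated by geometric series. After multiplication by $\nu^2$ they are at most $C\nu^2m^2\rho^4(\nu K)^4$ and $C\nu^2m\rho^2\,\nu K$. Now use (4). ∎

### 3.2 Regular ratios

For $L\ge1$, call a polynomial $H$ on $E$ *$L$-regular* if $H>0$, $\deg H\le L$, and
$$|\nabla^jH|\le L^jH\quad\text{everywhere, for all }j\ge1 .$$
An *$L$-ratio* is a map $\Phi=N/H$, where $H$ is $L$-regular and $N$ is a polynomial map of degree at most $L$ into a Euclidean space, with $|N|\le H$.

By Leibniz's rule, the parameters $L$ add when regular polynomials are multiplied. Hence $\Phi^{\otimes i}$ is an $iL$-ratio. Composition with an affine contraction of $E$ preserves $L$-ratios.

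Let $(S,\Xi)$ be independent of $Z$ and have finite moments, with $S\in E$. Define
$$\mathcal A_k(\Xi)=\big(\mathbb E[\langle\Xi,\Xi'\rangle\exp_k\langle S,S'\rangle]\big)^{1/2}.$$
In particular, $\mathcal A_k(1)$ is the norm of the low-degree likelihood ratio [8].

**Proposition 1 (Transfer).** *There is an absolute constant $C_1$ such that, for every $L$-ratio $\Phi$, every $R\ge1$ and every $k\ge(2LR)^{C_1}$,*
$$|\mathbb E\langle\Phi(S+Z),\Xi\rangle|\le2\mathcal A_k(\Xi)+e^{-R}\big(\mathcal A_k(1)\,\mathbb E|\Xi|^2\big)^{1/2}.$$

**Lemma 3 (Smooth projection).** *Let $\Pi$ be the projection of a frame of order $D$, and let $\varepsilon\in(0,1/2]$. There are $L\le(D/\varepsilon)^C$, a function $\chi\ge0$ and a positive semidefinite matrix field $B$ such that $\chi$ and $B/D$ are $L$-ratios with the same denominator, and*
$$B=\chi\Pi\ \text{ a.e.},\qquad\sup_{y\in E}\mathbb E[1-\chi(y+Z)]\le\varepsilon,\qquad|\nabla\chi|\le2L,\qquad|\nabla B|\le2DL .$$

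### 3.3 Fundamental sum rule

Let $F$ be a sketch of order $D$. Apply Lemma 3 to the frame $\nabla F_1,\dots,\nabla F_r$, and set
$$\Lambda=\frac1{9D^2L^2}\Big(B^2+\sum_i(\partial_iB)^2+\nabla\chi\nabla\chi^\top\Big),$$
where the sum runs over an orthonormal basis of $E$. This matrix is positive semidefinite with trace at most one. Written over the denominator $H^4$, it is a $4L$-ratio. For a fixed $s\in E$, let $\pi_s$ be the law of $F(s+Z)$.

**Proposition 2 (Sum rule).** *For every random $C^1$ path $(S_\theta)_{0\le\theta\le\theta_1}$ independent of $Z$,*
$$\mathbb E\,d_{\rm TV}(\pi_{S_0},\pi_{S_{\theta_1}})\le\varepsilon+5DL\int_0^{\theta_1}\sqrt{\mathcal R_\theta}\,d\theta,\qquad\mathcal R_\theta=\mathbb E\langle\dot S_\theta,\Lambda(S_\theta+Z)\dot S_\theta\rangle .$$

*Proof.* Condition on the path. Let $\phi:\mathbb R^r\to[0,1]$ be smooth with compact support, and put
$$h(\theta)=\mathbb E_Z\big[(\chi\cdot\phi\circ F)(S_\theta+Z)\big].$$
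Then $0\le\int\phi\,d\pi_{S_\theta}-h(\theta)\le\varepsilon$.

The vector $\nabla(\phi\circ F)$ lies in the range of $\Pi$. Therefore $\chi\langle\nabla(\phi\circ F),\dot S_\theta\rangle=\langle\nabla(\phi\circ F),B\dot S_\theta\rangle$ almost everywhere. The field $Y=B\dot S_\theta$ is smooth and bounded, with bounded gradient. Gaussian integration by parts gives
$$h'(\theta)=\mathbb E_Z\Big[\phi(F)\Big(\langle Z,Y\rangle-{\rm div}\,Y+\langle\nabla\chi,\dot S_\theta\rangle\Big)\Big],$$
with all fields evaluated at $S_\theta+Z$. No derivative of $\phi$ remains. We now use the standard identity
$$\mathbb E(\langle Z,Y\rangle-{\rm div}\,Y)^2=\mathbb E|Y|^2+\mathbb E\,{\rm tr}(\nabla Y\nabla Y)\le\mathbb E|Y|^2+\mathbb E|\nabla Y|^2 .$$
It yields $h'(\theta)^2\le18D^2L^2\,\mathbb E_Z\langle\dot S_\theta,\Lambda\dot S_\theta\rangle$, a bound that does not involve $\phi$.

Integrate over $\theta$ and take the supremum over $\phi$, which gives the total variation distance. Finally average over the path with Jensen's inequality. ∎

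### 3.4 Bound on the remainder

Take $D\le n^c$, $\varepsilon=n^{-c}/2$, $R=\ln^2n$ and $k=\lceil(8LR)^{C_1}\rceil$. Then $L,k\le n^{Cc}$. We choose $c$ small enough that $2k+2\le n^{\delta/4}$.

Put $u=x$ and $\iota(A)=A+A^\top$. Then $\dot S_\theta=\mu\,\iota(u\otimes\dot x)$ and $\|\iota\|_{\rm op}^2\le2$. The operator $\tilde\Lambda=\frac12\iota^*\Lambda\iota$ is positive semidefinite with trace at most one. So is its partial trace ${\rm tr}_2\tilde\Lambda$ over the second factor. Both are therefore $4L$-ratios.

Splitting $\dot x\dot x^\top=\rho I+\Omega$ gives
$$\mathcal R_\theta=2\,\mathbb E\langle{\rm tr}_2\tilde\Lambda,\Xi_1\rangle+2\,\mathbb E\langle\tilde\Lambda,\Xi_2\rangle,\qquad\Xi_1=\mu^2\rho\,uu^\top,\quad\Xi_2=\mu^2uu^\top\otimes\Omega .\tag{7}$$
We have $\langle S_\theta,S_\theta'\rangle=Q^2/2$. With $f(q)=q^2\exp_k(q^2/2)$, it follows that
$$\mathcal A_k(\Xi_1)^2=\nu^2\rho^2\,\mathbb Ef(Q),\qquad\mathcal A_k(\Xi_2)^2=\nu^2\,\mathbb E[f(Q)\langle\Omega,\Omega'\rangle].\tag{8}$$
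By (6),
$$\mathcal A_k(1)^2\le2\sum_j\bar w^j\le C,\qquad\mathbb Ef(Q)\le4\sum_j(j+1)\bar w^{j+1}\le C,$$
and likewise for $Q_1$ and $Q_2$. This is where the spectral threshold enters.

By Lemma 2, both quantities in (8) are at most $C\nu k^4$. The moments $\mathbb E|\Xi_1|^2$ and $\mathbb E|\Xi_2|^2$ grow at most polynomially in $n$, so the factor $e^{-R}$ makes the last term of Proposition 1 negligible. Hence, uniformly in $\theta$,
$$\mathcal R_\theta\le Cn^{-\delta/4}k^2 .\tag{9}$$

### 3.5 End of the proof of Theorem 1

Proposition 2 and (9) give
$$\mathbb E\,d_{\rm TV}(\pi_{S_0},\pi_{S_{\pi/2}})\le\tfrac12n^{-c}+CDLk\,n^{-\delta/8}\le n^{-c}$$
for small $c$. Averaging the second law over $G$ proves (2), by convexity.

For (3), let $\mathcal G=\{|G|^2\le(1+\delta)\rho n\}$, whose complement has exponentially small probability. The law of $W^{\rm g}$ restricted to $\mathcal G$ has a density with respect to the law of $Z$. Its second moment is
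$$\mathbb E\big[1_{\mathcal G}1_{\mathcal G'}e^{\mu^2\langle G,G'\rangle^2/2}\big]\le\mathbb E\big[1_{\mathcal G}(1-\mu^2\rho|G|^2)^{-1/2}\big]\le1/\delta .$$
The Cauchy–Schwarz inequality and (2) now give (3). ∎

# Appendices

## A General result for additive gaussian models

Let $S\in E$ have finite moments and be independent of $Z$. Its squared low-degree advantage is
$${\rm Adv}_k^2=\sum_{j=1}^k\frac{\mathbb E\langle S,S'\rangle^j}{j!}.$$

**Theorem 4.** *There is an absolute constant $C$ such that the following holds. Let $\varepsilon\in(0,1/2]$ and $k=\lceil(D\ln(3+\mathbb E|S|^4)/\varepsilon)^C\rceil$. Every sketch $F$ of order $D$ satisfies*
$$\mathbb E\,d_{\rm TV}\big({\rm Law}(F(S+Z)\mid S),\ {\rm Law}(F(Z))\big)\le\varepsilon+k\,{\rm Adv}_k^{1/2}.$$

*Proof.* We may assume ${\rm Adv}_k\le1$. Apply Proposition 2 with accuracy $\varepsilon/2$ to the path $\theta S$, $0\le\theta\le1$. Bound $\mathcal R_\theta$ by Proposition 1, taking
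$$\Xi=S\otimes S,\qquad R=10\ln\big(DL(3+\mathbb E|S|^4)/\varepsilon\big),\qquad k_0=\lceil(8LR)^{C_1}\rceil .$$
For $C$ large we have $k\ge10DL(k_0+2)$.

Each moment $\mathbb E\langle S,S'\rangle^j=|\mathbb ES^{\otimes j}|^2$ is non-negative. Hence $\mathcal A_{k_0}(1)^2\le2$ and
$$\mathcal A_{k_0}(\Xi)^2=\sum_{j\le k_0}\frac{\theta^{2j}}{j!}\,\mathbb E\langle S,S'\rangle^{j+2}\le(k_0+2)^2{\rm Adv}_k^2 .$$
This term contributes at most $k\,{\rm Adv}_k^{1/2}$ to the sum rule. The term containing $e^{-R}$ contributes at most $\varepsilon/2$. ∎

## B Proof of Theorem 3

Define $x$ and $\dot x$ as in Section 3.1, with $V$ in place of $X$. Set
$$S_\theta=\mu Ux^\top,\qquad\nu=\mu^2\sqrt n,\qquad A=\langle U,U'\rangle/\sqrt n .$$
The hypotheses are exactly (4), and $\langle S_\theta,S'_\theta\rangle=AQ$. Identities (7) and (8) hold with $u=U$, with $\iota$ the identity, and with
$$f(q)=\mathbb E[A^2\exp_k(Aq)].$$
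Since $A$ is symmetric, $f$ is even and has non-negative coefficients.

Lemma 1 gives $\mathbb EA^{2j}\le2\,j!\,(2(1+\eta))^j$ for $j\le n^{\delta/4}$, so $f(1)\le C$. Using (6) and $4^jj!^2/(2j)!\le2j+1$, we get
$$\mathbb Ef(Q)\le C\sum_j(j+1)(2j+1)\big((1+\eta)\bar w\big)^j\le C .$$
The same calculation bounds $\mathbb Ef(Q_1)$, $\mathbb Ef(Q_2)$ and $\mathcal A_k(1)$. Thus (9) and (2) follow as before.

For (3), restrict to $\mathcal G=\{|U|^2|G|^2\le(1+\delta)nm\rho\}$. Given $(U,G)$, the overlap $\mu^2\langle U,U'\rangle\langle G,G'\rangle$ is a product of two independent gaussians. The second moment of the restricted density is therefore at most
$$\mathbb E\big[1_{\mathcal G}(1-\mu^4\rho|U|^2|G|^2)^{-1/2}\big]\le1/\delta .$$

For the last claim, apply Lemma 3 to the given frame. At $\theta=0$, the same series gives $\mathcal A_k(VV^\top)^2\le Cv$, where $v=m\rho^2+n^{\delta/2}$. Proposition 1 yields
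$$\mathbb E[\chi(W)|\Pi(W)V|^2]\le CD\sqrt v=o(\rho m).$$
Since $\chi(W)\ge1/2$ with probability at least $1-2\varepsilon$, the claim follows. ∎

## C Proof of Theorem 2

The plan is to reveal side information of the strength predicted by state evolution. What remains is a centred spiked matrix below its spectral threshold.

In both cases of the theorem, $\lambda\rho^2$ is bounded, $\rho\ge n^{\delta-1}$ and $\lambda\le n^{1-\delta}$ for large $n$.

### C.1 The scalar channel

Put $\Psi_n=\lambda\psi_n$. The formula for the derivative of the minimum mean-square error [26] reads
$$\Psi_n'(\gamma)=\lambda\,\mathbb E\big[{\rm Var}(X_1\mid\gamma X_1+\sqrt\gamma\,\zeta)^2\big].$$
For bounded $\gamma$, Bayes' formula gives
$$\mathbb P(X_1\ne0\mid\gamma X_1+\sqrt\gamma\,\zeta=y)\le C\rho\,e^{C|y|}.\tag{10}$$

In case (a), $\Psi_n=\Psi$ does not depend on $n$. In case (b), the $j$-th posterior moment divided by $\rho$ tends to $\mathbb E[a^je^{ay-\gamma a^2/2}]$. By (10) and dominated convergence, $\Psi_n$ and $\Psi_n'$ converge uniformly on bounded intervals to
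$$\Psi(\gamma)=w\,\mathbb E[aa'e^{\gamma aa'}]$$
and to its derivative.

In both cases there is $\bar\gamma>0$ with $\Psi(\bar\gamma)<\bar\gamma$. In case (a), $\bar\gamma/\lambda$ can be taken arbitrarily close to $q_{\rm AMP}$.

### C.2 Reduction to a centred model

**Proposition 3.** *Suppose $\Psi(\bar\gamma)<\bar\gamma$. There are $\kappa>0$, a realization of $(X,W)$ and a $\sigma$-field $\mathcal K$ with the following properties.*

*(i) Given $\mathcal K$, the $X_i$ are independent, with means $\hat x_i$ and variances $\sigma_i^2$. The pairs $(\hat x_i,\sigma_i)$ are i.i.d., with $\mathbb E\hat x_1^2\le\psi_n(\bar\gamma)$ and $\mathbb E\sigma_1^4\le C\rho^2$. With probability tending to one, $\mu^2\sum_i\sigma_i^4\le1-\kappa$.*

*(ii) With $\xi=X-\hat x$,*
$$W=K+P(\mu\xi\xi^\top+\tilde Z)P+\Gamma .$$
*The matrix $K$ and the orthogonal projection $P$ are $\mathcal K$-measurable. The matrix $\tilde Z$ is GOE and independent of $(X,\mathcal K)$. The error $\Gamma$ is $(X,\mathcal K)$-measurable, and $\mathbb E|\Gamma|\le n^{o(1)}$.*

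*Proof. Step 1: the schedule.* By Sard's theorem, choose a regular value $\gamma_0\in(0,\bar\gamma-\Psi(\bar\gamma))$ of the function $\gamma-\Psi(\gamma)$. The first solution $\gamma_*$ of $\gamma=\gamma_0+\Psi(\gamma)$ lies in $(0,\bar\gamma)$ and satisfies $\Psi'(\gamma_*)<1$.

Hence there are $\kappa>0$ and an interval $I=[\gamma_*-b,\gamma_*+b]\subset(0,\bar\gamma)$ such that, for large $n$,
$$\Psi_n'\le1-2\kappa\ \text{ on }I,\qquad\gamma_0+\Psi_n(\gamma_*+b)<\gamma_*+b .$$
The sequence $\gamma_t=\gamma_0+\Psi_n(\gamma_{t-1})$ is non-decreasing and stays below $\gamma_*+b$. It enters $I$ after a bounded number of steps, because the limiting recursion converges to $\gamma_*$.

Put $\Delta_0=\gamma_0$, $\Delta_t=\gamma_t-\gamma_{t-1}$ and $\ell=\lceil\ln^2n\rceil$. Contraction on $I$ gives $\Delta_{\ell+1}\le n^{-2}$.

*Step 2: side information.* For $0\le t\le\ell$ let $o^t=\sqrt{\Delta_t}\,X+g^t$, with independent $g^t\sim\mathcal N(0,I_n)$. Define
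$$\mathcal K_t=\sigma(o^0,\dots,o^t),\qquad\hat x^t=\mathbb E[X\mid\mathcal K_t],\qquad d^t=\hat x^t-\hat x^{t-1},\qquad\hat x^{-1}=0 .$$
Given $\mathcal K_t$, the posterior is a product of scalar posteriors at strength $\gamma_t$. Orthogonality of martingale increments gives
$$\mu^2\,\mathbb E|d^{t-1}|^2=\Delta_t\qquad(1\le t\le\ell+1).\tag{11}$$

Take independent standard normals $\zeta_1,\dots,\zeta_\ell$. Let $\mathcal K$ be generated by them and $\mathcal K_\ell$, and let $\hat x=\hat x^\ell$. The sum $\mu^2\sum_i\sigma_i^4$ has mean $\Psi_n'(\gamma_\ell)\le1-2\kappa$. By (10), its variance is $O(\mu^4n\rho^4)=O(1/n)$. Together with (10) and $\gamma_\ell\le\bar\gamma$, this proves (i).

*Step 3: the noise.* Apply Gram–Schmidt to $\hat x^0,\dots,\hat x^{\ell-1}$ to obtain orthonormal vectors $v^1,\dots,v^\ell$. In a degenerate step, choose measurably any unit vector orthogonal to the previous ones. Then $v^t$ is $\mathcal K_{t-1}$-measurable.

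Let $P_t$ project onto the orthogonal complement of $v^1,\dots,v^t$, and let $P=P_\ell$. Write $a\odot b=ab^\top+ba^\top$. With an independent GOE matrix $\tilde Z$, set
$$Z=\sum_{t=1}^\ell\big[v^t\odot P_tg^t+\sqrt2\,\zeta_t\,v^tv^{t\top}\big]+P\tilde ZP .$$

We claim that $Z$ is GOE and independent of $X$. Condition on $X$ and on all $g^s,\zeta_s$ with $s\le t$. Then the terms of index larger than $t$, together with $P\tilde ZP$, form a GOE matrix on the range of $P_t$. This is clear for $t=\ell$. It passes from $t$ to $t-1$ because the $t$-th term supplies an independent first row and column. The case $t=0$ is the claim.

Put $y_t=\langle X,v^t\rangle$ and $e_t=\mu y_t-\sqrt{\Delta_t}$. Expand $XX^\top$ using $P_{t-1}X=y_tv^t+P_tX$. This gives the identity in (ii), with
$$K=\sum_t\big[v^t\odot P_to^t+(\Delta_t/\mu+\sqrt2\,\zeta_t)\,v^tv^{t\top}\big],$$
$$\Gamma=\sum_te_t\big[v^t\odot P_tX+(y_t+\sqrt{\Delta_t}/\mu)\,v^tv^{t\top}\big]+\mu P(\hat xX^\top+\xi\hat x^\top)P .$$

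*Step 4: the error.* Since $P\hat x=Pd^\ell$, the last term of $\Gamma$ has mean square at most $Cn\Delta_{\ell+1}=o(1)$. By (11), $\sqrt{\Delta_t}/\mu\le\sqrt{\rho n}$, so the sum has norm at most $\sum_t|e_t|(2|X|+\sqrt{\rho n})$. As $\mu^2\rho^2n$ is bounded, it suffices to prove
$$\mathbb Ee_t^2\le\mu^2\rho\,n^{o(1)}.$$
With $d=d^{t-1}$, we have $\langle\hat x^{t-1},v^t\rangle=|P_{t-1}d|$. Hence
$$\frac{e_t}\mu=\langle X-\hat x^{t-1},v^t\rangle+\big(|P_{t-1}d|-|d|\big)+\big(|d|-(\mathbb E|d|^2)^{1/2}\big).$$

Outside an event of superpolynomially small probability, all coordinates of the sufficient statistics $\sum_{s\le t}\sqrt{\Delta_s}\,o^s$ are at most $(\ln n)^{2/3}$ in absolute value. By (10), all posterior means and variances are then at most $\rho n^{o(1)}$ in absolute value. They are always bounded by a constant. We now bound the three terms.

- The first has mean square at most $\mathbb E\max_i{\rm Var}(X_i\mid\mathcal K_{t-1})\le\rho n^{o(1)}$.
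- The square of the second is at most $\sum_{s<t}\langle d,v^s\rangle^2$. Here $\langle d,v^s\rangle=\mathbb E[\langle X-\hat x^{t-2},v^s\rangle\mid\mathcal K_{t-1}]$, and $v^s$ is $\mathcal K_{t-2}$-measurable. So each summand has mean at most $\rho n^{o(1)}$.
- The mean square of the third is at most $2n\mathbb Ed_1^2$. It is also at most ${\rm Var}(|d|^2)/\mathbb E|d|^2\le\mathbb Ed_1^4/\mathbb Ed_1^2$. Use the first bound if $\mathbb Ed_1^2\le n^{-3}$. Otherwise use the second, with $\mathbb Ed_1^4\le\rho^2n^{o(1)}\mathbb Ed_1^2+n^{-10}$.

All three mean squares are at most $\rho n^{o(1)}$. ∎

### C.3 End of the proof

Choose $a<1$ with $\Psi(\bar\gamma)/a^2<\bar\gamma$, and define $\eta_0>0$ by $a^2(1+\eta_0^2)=1$. Realize the data as
$$W=a(W_1+\eta_0Z_1),$$
where $W_1$ is the model with $\mu_1=\mu/a$, and $Z_1$ is an independent GOE matrix. Apply Proposition 3 to $W_1$, and put $W_0=W-a\Gamma$. Apply Lemma 3 to the frame with $\varepsilon=n^{-c}$.

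Condition on $(\mathcal K,Z_1)$. Then $W_0$ is the image of $\mu_1\xi\xi^\top+\tilde Z$ under an affine contraction. With $i=\lceil n^c\rceil$, the tensor $(B(W_0)/D)^{\otimes i}$ is therefore an $iL$-ratio of this centred spiked matrix. Take $R=i\ln^2n$ and $k=\lceil(2iLR)^{C_1}\rceil$. For small $c$ we have $i+k\le n^{\delta/4}$.

Let $v=\sum_j\sigma_j^4+n^{\delta/2}$ and $\tilde v=(1+\kappa/4)v$. On a $\mathcal K$-measurable event $\mathcal G$ of probability $1-o(1)$,
$$\mu_1^2\tilde v\le1-\kappa/2,\qquad\sqrt v\le\rho n^{1-\delta/3}.$$
On $\mathcal G$, Lemma 1 applied to $\langle\xi,\xi'\rangle$ gives
$$\mathcal A_k(\xi^{\otimes2i})^2\le2(2\tilde v)^i\sum_{j\ge0}\frac{(i+j)!}{j!}(\mu_1^2\tilde v)^j=\frac{2(2\tilde v)^i\,i!}{(1-\mu_1^2\tilde v)^{i+1}}.$$
The same formula with $i=0$ bounds $\mathcal A_k(1)$. Since $|\xi|^2\le Cn$, Proposition 1 yields
$$\mathbb E\big[\langle\xi,B(W_0)\xi\rangle^i\mid\mathcal K\big]\le\big(CD\sqrt{iv}\big)^i\quad\text{on }\mathcal G .$$
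For small $c$, Markov's inequality gives
$$\mathbb P\big(\mathcal G,\ \langle\xi,B(W_0)\xi\rangle>\rho n^{1-c}\big)\le e^{-i}.\tag{12}$$

It remains to restore $\Gamma$. Given everything except $Z_1$, passing from $W_0$ to $W$ translates $Z_1$ by $\Gamma/\eta_0$. By Cauchy–Schwarz, an event of conditional probability $p$ acquires probability at most $e^{|\Gamma|^2/(2\eta_0^2)}\sqrt p$.

We have $|\Gamma|\le n^{c/4}$ with probability $1-o(1)$. Thus (12) and Jensen's inequality show that $\langle\xi,B(W)\xi\rangle\le\rho n^{1-c}$ with probability $1-o(1)$. Also $\chi(W)\ge1/2$ with probability $1-o(1)$. Therefore
$$|\Pi(W)X|\le|\hat x|+|\Pi(W)\xi|=|\hat x|+o_{\mathbb P}(\sqrt{\rho n}).$$

In case (a), the law of large numbers gives $|\hat x|^2/n\le\bar\gamma/\lambda+o_{\mathbb P}(1)$. The choice of $c$ did not depend on $\bar\gamma$, so we may let $\bar\gamma/\lambda\to q_{\rm AMP}$. In case (b), (10) gives $\mathbb E|\hat x|^2\le Cn\rho^2=o(\rho n)$. ∎

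## D Smoothing the projection: proof of Lemma 3

**Lemma 4.** *A polynomial map $p$ of degree at most $d$ between Euclidean spaces satisfies*
$$\mathbb P\big(|\nabla p(Z)|>u|p(Z)|\big)\le Cd^2/u\qquad(u>0),$$
*with an absolute constant $C$.*

*Proof.* Let $g$ be a standard gaussian vector in the target space. The function $q(\theta)=\langle g,p(Z\cos\theta+Z'\sin\theta)\rangle$ is a trigonometric polynomial of degree at most $d$. If it is not identically zero, factorization gives
$$|q'/q|\le d+\sum_l|e^{{\rm i}\theta}-z_l|^{-1},$$
with at most $2d$ roots $z_l$. A fraction at most $t$ of the circle lies within distance $t$ of a given point. Taking $t=3d/u$, we see that $|q'|>u|q|$ on a fraction at most $6d^2/u$. By rotation invariance of $(Z,Z')$,
$$\mathbb P\big(|\langle g,\nabla p(Z)Z'\rangle|>u|\langle g,p(Z)\rangle|\big)\le6d^2/u .$$

Given $Z$, the bilinear form on the left has variance $|\nabla p|^2$ and fourth moment at most $9|\nabla p|^4$. By the Paley–Zygmund inequality, its modulus is at least $|\nabla p|/2$ with probability at least $1/16$. Also $|\langle g,p\rangle|>6|p|$ with probability at most $1/36$. So whenever $|\nabla p|>12u|p|$, the displayed event has conditional probability at least $1/30$. ∎

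*Proof of Lemma 3.* Let $r_0$ be the maximal rank of the frame. If $r_0=0$, take $\chi=1$ and $B=0$. Otherwise choose $r_0$ of its maps as the columns of a matrix $J$ with $\Delta=\det J^\top J\not\equiv0$. The symmetric polynomial matrix
$$M=J\,{\rm adj}(J^\top J)\,J^\top$$
has degree at most $d=2D^2$. It equals $\Delta\Pi$ wherever $\Delta\ne0$, hence almost everywhere. For $s\in(0,1)$ set
$$H=\sum_{j=0}^ds^{2j}|\nabla^jM|^2,\qquad\chi=\frac{|M|^2}H,\qquad B=\frac{r_0M^2}H,\qquad L=\max(2d,2/s).$$
Then $H>0$ everywhere, and $B=\chi\Pi$ almost everywhere.

The vector $\mathbf M=(s^j\nabla^jM)_j$ satisfies $|\mathbf M|^2=H$ and $|\nabla^l\mathbf M|\le s^{-l}|\mathbf M|$. Leibniz's rule gives $|\nabla^lH|\le(2/s)^lH$, so $H$ is $L$-regular. The numerators $|M|^2$ and $M^2$ have norm at most $H$, and their gradients have norm at most $LH$. This gives the ratio property and both gradient bounds.

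Finally, apply Lemma 4 to each $\nabla^jM(y+\cdot)$, $j<d$, with $u=s^{-1/2}$. Outside an event of probability $Cd^3\sqrt s$, we get $s^{2j}|\nabla^jM|^2\le s^j|M|^2$ for all $j$, and hence $\chi\ge1-s$. Take $s$ to be a small constant times $\varepsilon^2/d^6$. ∎

## E Approximation of reciprocals: proof of Proposition 1

Write $g=\sum_jg_j$ for the Hermite decomposition of a function. For complex $|z|\le1$ let $\mathsf T_zg=\sum_jz^jg_j$. Constants in this appendix are absolute.

**Lemma 5.** *For real $g\in L^8$, $\tau\in(0,1)$ and an integer $j\ge1$, there is a real polynomial $t$ of degree at most $j$ with*
$$\|\mathsf T_{1-\tau}g-t\|_8\le(2/\tau)^4e^{-j(\tau/2)^4}\|g\|_8 .$$

*Proof.* We use Stein's interpolation theorem [27] in the following form. Consider a family of operators whose matrix elements between simple functions are analytic and bounded on a closed strip. If it contracts $L^\infty$ on one edge and $L^2$ on the other, then it contracts $L^8$ a quarter of the way from the first edge.

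The family $\mathsf T_{\tanh u}$ contracts $L^2$ for $|{\rm Im}\,u|<\pi/4$. By Mehler's formula it contracts $L^\infty$ for real $u$. It therefore contracts $L^8$ for $|{\rm Im}\,u|<\pi/16$.

For $|\omega|<1$ put $z(\omega)=\tanh(\frac14{\rm artanh}\,\omega)$, and expand
$$\mathsf T_{z(\omega)}g=\sum_la_l\,\omega^l .$$
Since $z(0)=0$, each $a_l$ is a real polynomial of degree at most $l$. Cauchy's estimate, tested against bounded functions, gives $\|a_l\|_8\le\|g\|_8$.

The point $\omega_0\in(0,1)$ with $z(\omega_0)=1-\tau$ satisfies $\frac{1-\omega_0}{1+\omega_0}=(\frac\tau{2-\tau})^4$. Hence $1-\omega_0\ge(\tau/2)^4$. Truncate the series at $\omega_0$ after degree $j$. ∎

**Lemma 6.** *If $H$ is $L$-regular and $R\ge1$, there is a polynomial $t$ of degree at most $(2LR)^C$ with $\|1-tH\|_4\le e^{-R}$.*

*Proof.* Rescale so that $\mathbb E\ln H(Z)=0$, and put $g=1/H$. The function $\ln H$ is $L$-Lipschitz. Gaussian concentration gives $\|H\|_q,\|g\|_q\le e^{qL^2/2}$.

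Differentiate the identity $gH=1$. The quantities $b_j=|\nabla^jg|/(j!\,g)$ satisfy $b_0=1$ and $b_j\le\sum_{l=1}^jL^lb_{j-l}/l!$. Since $e^{1/2}-1<1$, induction gives
$$|\nabla^jg|\le j!\,(2L)^jg .$$

Let $J=\lceil R+12L^2+1\rceil$. We have
$$\mathbb E|\nabla^{2J}g|^2=\sum_jj(j-1)\cdots(j-2J+1)\,\|g_j\|_2^2 .$$
Treating $j<4J$ and $j\ge4J$ separately, we obtain $\sum_jj^{2J}\|g_j\|_2^2\le(CLJ)^{4J}\|g\|_2^2$.

Let $\mathsf T=\mathsf T_{1-\tau}$. Since $1-(1-\tau)^j\le\tau j$,
$$\|(I-\mathsf T)^Jg\|_2\le(C\tau L^2J^2)^J\|g\|_2,\qquad\|(I-\mathsf T)^Jg\|_{16}\le2^J\|g\|_{16}.$$
Take $\tau$ to be a small constant times $(LJ)^{-2}$. Hölder's inequality $\|\cdot\|_8\le\|\cdot\|_2^{1/7}\|\cdot\|_{16}^{6/7}$ then gives
$$\|(I-\mathsf T)^Jg\|_8\le e^{-J}\|g\|_{16}.$$

By the binomial formula, $g-(I-\mathsf T)^Jg=\mathsf T\tilde g$ with $\|\tilde g\|_8\le2^J\|g\|_8$. Apply Lemma 5 to $\tilde g$, with degree $\lceil(2/\tau)^4(2J+4\ln(2/\tau))\rceil$. The resulting polynomial satisfies $\|g-t\|_8\le2e^{-J}\|g\|_{16}$. Hence
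$$\|1-tH\|_4\le\|H\|_8\,\|g-t\|_8\le2e^{12L^2-J}\le e^{-R}.\qquad∎$$

*Proof of Proposition 1.* The orthonormal Hermite polynomials satisfy $\mathbb E_Zh_\alpha(S+Z)=S^\alpha/\sqrt{\alpha!}$. Moreover
$$\sum_{|\alpha|\le k}\frac{|\mathbb E[\Xi S^\alpha]|^2}{\alpha!}=\mathcal A_k(\Xi)^2 .$$
By Cauchy–Schwarz, every polynomial map $p$ of degree at most $k$ therefore obeys
$$|\mathbb E\langle p(S+Z),\Xi\rangle|\le\mathcal A_k(\Xi)\,\|p\|_2 .\tag{13}$$

Write $\Phi=N/H$ and take $t$ from Lemma 6. Then
$$\Phi=tN+(1-tH)\Phi .$$
Since $\|tN\|_2\le\|tH\|_2\le2$, the first term contributes at most $2\mathcal A_k(\Xi)$. The second has norm at most $|1-tH|$ at every point. The square of this bound is a polynomial of degree at most $k$, so (13) with $\Xi=1$ gives
$$\mathbb E\big[(1-tH)^2(S+Z)\big]\le\mathcal A_k(1)\,\|1-tH\|_4^2\le\mathcal A_k(1)\,e^{-2R}.$$
One more application of Cauchy–Schwarz finishes the proof. ∎
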